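\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Example}[Proposition]{Example}
\def\phantomsubsection#1{\vspace{2mm}\noindent{\bf #1.}}
\def\g{\mathfrak{g}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\rep{\operatorname{rep}}
\def\down{{\vee}}
\def\up{{\wedge}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\ga{\gamma}
\def\al{\alpha}
\def\Ga{\Gamma}
\def\De{\Delta}

\begin{document}

\title[Khovanov's diagram algebra and category $\cO$]{Khovanov's diagram algebra and category $\cO$: a proof by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

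\begin{abstract}
We give a short proof of the theorem of Brundan and Stroppel which describes all integral blocks of parabolic category $\cO$ for $\mathfrak{gl}_m\oplus\mathfrak{gl}_n\subseteq\mathfrak{gl}_{m+n}$ by diagram algebras. After a one-parameter deformation, morphisms on either side are functions on a finite set and compose by pointwise multiplication. A rigidity theorem then reduces the comparison to one scalar, which is supplied by Weyl's dimension formula. The same argument identifies the projective functors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Khovanov's diagram algebra \cite{K1} has a basis of labelled circle diagrams and a multiplication given by surgery. Its quasi-hereditary cover was introduced in \cite{CK,S}, and the general form $K^n_m$ of this cover was studied in \cite{BS1,BS2}. In \cite{BS3}, Brundan and Stroppel proved that these algebras describe every integral block of parabolic category $\cO$ for a maximal parabolic in type $A$. The purpose of this article is to prove their theorem directly from the two definitions.

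We first recall the statement. Put $N=m+n$ and $\g=\mathfrak{gl}_N(\C)$. Let $\mathfrak h$ be the diagonal matrices, with coordinates $\eps_1,\dots,\eps_N$, and let $\mathfrak p$ be the block upper triangular subalgebra with Levi factor $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$. The category $\cO(m,n)$ consists of the finitely generated, locally $\mathfrak p$-finite weight modules with weights in $\bigoplus_k\Z\eps_k$. Let $\rho=\sum_k(1-k)\eps_k$. The irreducible objects $\cL(\la)$ are indexed by the integral weights $\la$ for which the first $m$ coordinates of $\la+\rho$ strictly decrease, as do the last $n$. We draw $\la$ on a number line. The vertex in position $s\in\Z$ is labelled $\down$, $\up$, $\times$ or $\circ$ according as $s$ occurs among the first $m$ coordinates only, the last $n$ only, both, or neither. Vertices labelled $\down$ or $\up$ are called \emph{active}.

A \emph{block} $\Ga$ is the set of all weights obtained from a given one by permuting the labels of its active vertices; we record it by writing $\bullet$ at these vertices. Central characters decompose $\cO(m,n)$ as $\bigoplus_\Ga\cO_\Ga$. Each block also has a diagram algebra $K_\Ga$, whose definition is recalled in \S\ref{sK}, with one-dimensional irreducible modules $L(\la)$ for $\la\in\Ga$. For the principal block it is $K^n_m$. Let $K(m,n)=\bigoplus_\Ga K_\Ga$, and write $\rep$ for finite dimensional (locally unital) left modules.

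\begin{Theorem}[{\cite[Theorem 1.1]{BS3}}]\label{thm1}
The categories $\cO(m,n)$ and $\rep(K(m,n))$ are equivalent, by a functor $\E$ that takes each $\cL(\la)$ to $L(\la)$. It identifies $\cO_\Ga$ with $\rep(K_\Ga)$ for every block, and so the principal block with $\rep(K^n_m)$.
\end{Theorem}

The companion theorem concerns \emph{projective functors} \cite{BG}, the summands of the functors of tensoring with finite dimensional rational $\g$-modules. Their diagrammatic counterparts are the bimodules $K^T_{\De\Ga}$ of \cite{BS2}, indexed by proper crossingless matchings $T$ between two blocks; see \S\ref{sE}.

\begin{Theorem}[{\cite[Theorem 1.2]{BS3}}]\label{thm2}
Under $\E$, the functors $K^T_{\De\Ga}\otimes_{K_\Ga}?$, for all blocks $\De,\Ga$ and proper $\De\Ga$-matchings $T$, correspond to a complete and irredundant list of the indecomposable projective functors on $\cO(m,n)$.
\end{Theorem}

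The earlier proofs compare algebras through generators and relations. For the principal block with $m=n$, Stroppel \cite{S} matched the diagrams with Braden's presentation \cite{Br} of perverse sheaves on a Grassmannian. The proof in \cite{BS3}, surveyed in \cite{B}, checks the Khovanov--Lauda--Rouquier relations on diagram bimodules, proves by a long case analysis that the resulting homomorphism is onto, and then appeals to Schur--Weyl duality for higher levels \cite{BK1} and the isomorphism theorem of \cite{BK2}. Once those relations are known, one can also use the uniqueness theorem of Losev and Webster \cite{LW}. More recently, Bowman, De Visscher, Hazi and Stroppel \cite{BDHS} identified $K^n_m$ with the basic algebra of an anti-spherical Hecke category by finding a quiver presentation.

Our proof involves no presentation. We deform both sides over $\C[[t]]$. The morphisms between two indecomposable projectives then become functions on the set of orientations of a circle diagram. In $\cO(m,n)$ we establish two facts about them, by removing one cup at a time: each morphism space is cyclic over the centre, and the composite of two opposite generators is an explicit monomial times a unit (Theorem~\ref{homs}). These two facts determine the algebra (Theorem~\ref{rigid}). Indeed, the remaining ambiguity is a cocycle, and a planar argument shows that it is a coboundary (Proposition~\ref{cob}). In particular no sign ever has to be computed.

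Several ingredients are well known. Deforming category $\cO$ goes back to work of Jantzen and Soergel; see \cite{So}, and \cite{BLPPW} for the parabolic case. Closest to our use of it is \cite[\S2]{S}, where the generic fibre is used to show that the indecomposable projectives have commutative endomorphism rings. The deformation of the diagrams is that of Lee \cite{L} and Khovanov \cite{K2}, and orientations appear as torus fixed points in \cite{SW}. Projectives are built from translation functors as in \cite{BS3}, and the reduction to smaller blocks is in the spirit of \cite{ES}. Twists of the multiplication of diagram algebras are studied in \cite{EST,NV}. As far as we know, the rigidity theorem and this use of it are new.

For Theorem~\ref{thm1} we assume only the definition of $K_\Ga$ and textbook Lie theory, including the basic properties of parabolic category $\cO$ in \cite[Chapter 9]{H}. Theorem~\ref{thm2} uses in addition three facts about diagram bimodules from \cite{BS2}, stated in \S\ref{sE}. No result of \cite{BS3} is used.

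\vspace{2mm}
\noindent{\em Notation.} Throughout, $R=\C[[t]]$ and $Q=\C((t^{1/2}))$. We fix square roots of $2t$ and $-2t$ in $Q$. Gradings are ignored.

\section{Combinatorics of orientations}\label{sC}

In this section and the next we fix a block $\Ga$, whose weights have $p$ labels $\up$ and $q$ labels $\down$. The result we are after is Proposition~\ref{cob}.

\phantomsubsection{Cups and circles}
Discard the vertices $\circ$ and $\times$, and number the active ones $1,\dots,p+q$ from left to right. Extend every weight of $\Ga$ to all of $\Z$ by adding \emph{frozen} vertices, labelled $\down$ for $i\leq0$ and $\up$ for $i>p+q$. This is the closure operation of \cite[\S4]{BS1}, continued indefinitely.

A \emph{cup diagram} joins the integers in pairs by disjoint arcs below the line. A weight \emph{orients} it if every cup joins a $\down$ to an $\up$. A cup is then \emph{anti-clockwise} if its left end is $\down$, and \emph{clockwise} otherwise. We call a cup or a circle frozen if it meets a frozen vertex, and active otherwise. Frozen cups are always anti-clockwise.

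Matching $\down$ with $\up$ like brackets gives, for $\la\in\Ga$, the unique cup diagram $\underline\la$ whose cups are all anti-clockwise under $\la$. Every cup in it has a \emph{parent}, the smallest cup enclosing it. Any cup diagram oriented by some weight in $\Ga$ equals $\underline\la$ for a unique $\la\in\Ga$, as one sees by reversing the clockwise cups. Put
\[
O(\la)=\{\nu\in\Ga\mid\nu\text{ orients }\underline\la\},\qquad O(\la,\mu,\dots)=O(\la)\cap O(\mu)\cap\cdots.
\]
The elements of $O(\la)$ arise from $\la$ by reversing any set of active cups. Such reversals move $\down$'s to the right, so they raise the weight in the dominance order.

Gluing $\underline\la$ to the mirror image $\overline\mu$ of $\underline\mu$ gives a union of circles, oriented by each $\nu\in O(\la,\mu)$. A circle is anti-clockwise exactly when its leftmost vertex is $\down$, or equivalently its rightmost vertex is $\up$. So frozen circles are anti-clockwise, while active circles can be reversed at will.

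\phantomsubsection{Polynomial functions}
For $i\in\Z$ define $x_i:\Ga\to R$ by
\[
x_i(\nu)=(-1)^it\quad\text{if $\nu_i=\down$},\qquad x_i(\nu)=-(-1)^it\quad\text{if $\nu_i=\up$}.
\]
The ends of a cup have opposite parity, so $\nu$ orients a cup with ends $i,j$ exactly when $x_i(\nu)=x_j(\nu)$. Let $Z$ be the $R$-algebra of functions generated by the $x_i$. It is local, because $x_i^2=t^2$. For $Y\subseteq\Ga$, write $Z(Y)$ for the algebra of restrictions to $Y$ of elements of $Z$.

Suppose $O(\la,\mu)\neq\varnothing$. On this set the $x_i$ along a circle $C$ of $\underline\la\overline\mu$ agree, and we call their common value $x_C$. If $C$ is frozen then $x_C$ is a constant $\pm t$. The $x_C$ for active $C$ take the values $\pm t$ independently, so the square-free monomials in them are an $R$-basis of $Z(O(\la,\mu))$. Writing $|C|$ for the number of cups in $C$, define
\begin{equation}\label{gamma}
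\ga_{\la\mu}=\ga_{\mu\la}=\prod_C\big(\sqrt{2x_C}\,\big)^{|C|-1}\quad\text{on }O(\la,\mu),
\end{equation}
and extend it by zero to a function $\Ga\to Q$. Almost all factors are $1$. If $O(\la,\mu)=\varnothing$ we put $\ga_{\la\mu}=0$.

\phantomsubsection{Adjacent weights}
Let $c$ be an active cup of $\underline\la$ with ends $j<k$, and let its parent have ends $i<l$. Let $\la^c$ be obtained from $\la$ by reversing $c$; we say that $\la$ and $\la^c$ are \emph{adjacent}. The diagram $\underline{\la^c}$ arises from $\underline\la$ by the surgery that replaces the cups $(i,l),(j,k)$ by $(i,j),(k,l)$. Hence
\begin{equation}\label{Dc}
D_c:=O(\la,\la^c)=\{\nu\in O(\la)\mid x_j(\nu)=x_i(\nu)\},
\end{equation}
and $\ga_{\la\la^c}=\sqrt{2x_i}$ on $D_c$.

\begin{Lemma}\label{merge}
Let $\la,\mu$ be adjacent and $\ka\in\Ga$. After interchanging $\la$ and $\mu$ if necessary, we have $O(\la,\ka)\subseteq O(\mu)$ and $\ga_{\la\mu}\ga_{\mu\ka}=\ga_{\la\ka}$.
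\end{Lemma}

\begin{proof}
A surgery in the plane merges two circles or splits one circle into two. So we may assume that $\underline\la\overline\ka$ arises from $\underline\mu\overline\ka$ by merging two circles $C',C''$ into a circle $C$. The four vertices involved all lie on $C$, which gives the inclusion. The equality follows from $|C|-1=1+(|C'|-1)+(|C''|-1)$.
\end{proof}

\begin{Lemma}\label{planar}
If $O(\la,\ka)\neq\varnothing$ and $\la\notin O(\ka)$, then $O(\la,\ka)\subseteq D_c$ for some active cup $c$ of $\underline\la$.
\end{Lemma}

\begin{proof}
Take the $\nu\in O(\la,\ka)$ for which all circles of $\underline\la\overline\ka$ are anti-clockwise. As $\nu\neq\la$, some cup of $\underline\la$ is clockwise under $\nu$. Choose such a cup $c$ whose parent is anti-clockwise. The region between $c$ and its parent lies to the left of both, so it is inside the circle through $c$ and inside the circle through the parent. A region cut out by disjoint circles lies inside at most one of the circles on its boundary. Thus $c$ and its parent are on the same circle, and \eqref{Dc} applies.
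\end{proof}

\phantomsubsection{Cocycles}
A map between subsets of $\Ga$ is \emph{polynomial} if the pullback of each $x_i$ is the restriction of an element of $Z$. Inclusions are examples. A \emph{coefficient system} is a contravariant functor $G$ from subsets of $\Ga$ and polynomial maps to abelian groups, with $G(\varnothing)=1$. An equation holds \emph{on $Y$} if it holds after restriction to $G(Y)$.

\begin{Proposition}\label{cob}
Suppose that elements $r_{\la\mu}\in G(O(\la,\mu))$ satisfy $r_{\la\la}=1$ and $r_{\la\mu}r_{\mu\la}=1$, and that
\begin{equation}\label{cocycle}
r_{\la\mu}r_{\mu\ka}=r_{\la\ka}\quad\text{on }O(\la,\mu,\ka)
\end{equation}
whenever $\la,\mu$ are adjacent. Then there are $w_\la\in G(O(\la))$ such that $r_{\la\mu}=w_\la w_\mu^{-1}$ on $O(\la,\mu)$ for all $\la,\mu$.
\end{Proposition}

\begin{proof}
The hypotheses survive the substitution $r_{\la\mu}\mapsto w_\la^{-1}r_{\la\mu}w_\mu$. We use it to make every $r_{\la\mu}$ equal to $1$. Enumerate $\Ga$ so that the elements of $O(\la)\setminus\{\la\}$ always precede $\la$. Let $U$ be the set of weights preceding a given $\la$, and assume inductively that $r=1$ on $U\times U$. It suffices to find $w\in G(O(\la))$ with $r_{\la\ka}=w$ on $O(\la,\ka)$ for all $\ka\in U$.

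List the active cups of $\underline\la$ as $c_1,\dots,c_e$, with parents before their children. Put $\mu_s=\la^{c_s}\in U$, $D_s=D_{c_s}$ and $f_s=r_{\la\mu_s}$. By \eqref{cocycle}, $f_s=f_{s'}$ on $D_s\cap D_{s'}$. Let $\pi_s:O(\la)\to D_s$ be the retraction that reverses $c_s$ when this is needed to land in $D_s$. In the notation of \eqref{Dc} it substitutes $x_i$ for $x_j$ and $x_k$, so it is polynomial. For $s'<s$ it maps $D_{s'}$ into $D_s\cap D_{s'}$, because $c_s$ is neither $c_{s'}$ nor its parent. Define
\[
w_0=1,\qquad w_s=w_{s-1}\cdot\pi_s^*(f_s/w_{s-1})\in G(O(\la)).
\]
Then $w_s=f_{s'}$ on $D_{s'}$ for all $s'\leq s$. This is clear for $s'=s$. For $s'<s$ it follows by induction, since $f_s/w_{s-1}=1$ on $D_s\cap D_{s'}$.

Take $w=w_e$, and let $\ka\in U$ with $O(\la,\ka)\neq\varnothing$. Our enumeration ensures that $\la\notin O(\ka)$, so $O(\la,\ka)\subseteq D_s$ for some $s$ by Lemma~\ref{planar}. On $O(\la,\ka)$ we then have $r_{\la\ka}=f_sr_{\mu_s\ka}=w$.
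\end{proof}

\section{Deformation of the diagram algebra}\label{sK}

We now realise $K_\Ga$ as the special fibre of an algebra of functions, and show that this algebra is rigid.

\phantomsubsection{\boldmath The algebra $K_\Ga$}
We recall the definition from \cite[\S\S3--4]{BS1}. Let $W$ consist of the active vertices, the $p$ nearest frozen vertices on the left and the $q$ nearest on the right. Each $\underline\la$ matches $W$ with itself, and the remaining cups do not depend on $\la$; we omit them. Khovanov's algebra $H$ is the sum, over all pairs $a,b$ of cup diagrams on $W$, of the tensor product of one copy of $\C[x]/(x^2)$ for each circle of $a\overline b$. Its basis vectors are written $(a\nu\overline b)$, where $\nu$ is any labelling of $W$ orienting both $a$ and $b$. An anti-clockwise circle stands for $1$ and a clockwise circle for $x$.

The product of the summands $(a,b)$ and $(b',c)$ is zero unless $b=b'$. In that case one stacks the two diagrams and performs one surgery for each cup of $b$, joining it to its mirror image. A merge acts by multiplication, and a split by $f\mapsto(x\otimes1+1\otimes x)(f\otimes1)$. The vectors $(a\nu\overline b)$ with $\nu\notin\Ga$ span an ideal $I$, and
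\[
K_\Ga=H/I.
\]
The $e_\la=(\underline\la\la\overline\la)$ are orthogonal idempotents, and $L(\la)$ is the one-dimensional module on which $e_\la$ acts as $1$.

\phantomsubsection{Surgery as pointwise multiplication}
Put
\[
A=\bigoplus_{\la,\mu\in\Ga}A_{\la\mu},\qquad A_{\la\mu}=Z\ga_{\la\mu}.
\]
We multiply its elements like matrices whose entries are functions $\Ga\to Q$.

\begin{Proposition}\label{special}
The $R$-module $A$ is closed under multiplication, and $A/tA\cong K_\Ga$. The isomorphism takes $\ga_{\la\mu}\prod_{C\in S}x_C$, for a set $S$ of active circles, to the diagram on $\underline\la\overline\mu$ whose set of clockwise circles is $S$. In particular it takes $\ga_{\la\la}$ to $e_\la$.
\end{Proposition}

\begin{proof}
Define $\widetilde H$ like $H$, using $R[x]/(x^2-t^2)$ and the same formulae for merges and splits. Then $\widetilde H/t\widetilde H=H$. Regard an element of a summand of $\widetilde H$ as a function of the assignments of $\pm t$ to the circles. A merge restricts this function to the assignments in which the two circles have the same value. A split gives $0$ where the two new circles have different values, and multiplies by twice their common value elsewhere.

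Define $O(a,b)$ and $\ga_{ab}$ as in \S\ref{sC}; thus $\ga_{ab}=0$ unless $a$ and $b$ both come from weights in $\Ga$. Each $\nu\in O(a,b)$ gives the assignment $C\mapsto x_C(\nu)$. So there is an $R$-linear surjection $\Phi:\widetilde H\to A$ sending $f$ in the summand $(a,b)$ to $f\ga_{ab}$.

Let $f$ and $g$ lie in the summands $(a,b)$ and $(b,c)$, and let $\nu\in O(a,c)$. By the first paragraph, $(fg)(\nu)=0$ unless $\nu$ orients $b$. If it does, then $(fg)(\nu)$ is $f(\nu)g(\nu)$ times a factor $2x_i(\nu)$ for each split, $i$ being a vertex where it occurs. To count the splits, divide $W$ into the classes connected by the cups of $a$, $b$ and $c$. On each class $x_i(\nu)$ is constant. Suppose a class has $2k$ vertices, and carries $n_{ab}$, $n_{bc}$ and $n_{ac}$ circles of the three circle diagrams. Its $k$ surgeries turn $n_{ab}+n_{bc}$ circles into $n_{ac}$, so the number of splits among them is
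\[
\tfrac12\big((k-n_{ab})+(k-n_{bc})-(k-n_{ac})\big).
\]
By \eqref{gamma}, the total factor is $\ga_{ab}\ga_{bc}/\ga_{ac}$ evaluated at $\nu$. Hence $\Phi(fg)=\Phi(f)\Phi(g)$.

It remains to find the kernel of $H\to A/tA$. If $O(a,b)=\varnothing$ then the whole summand $(a,b)$ lies in $I$ and maps to zero. Otherwise, a basis vector $(a\nu\overline b)$ has $\nu\in\Ga$ exactly when its frozen circles are all anti-clockwise. These vectors map to the monomial basis. The others map to zero, since $x_C=\pm t$ for frozen $C$. So the kernel is $I$.
\end{proof}

\begin{Example}\rm
Let $\la=\down\up$ and $\mu=\up\down$. Then $O(\la)=\{\la,\mu\}$ and $O(\mu)=\{\mu\}$. The function $\ga_{\la\mu}^2$ is $2t$ at $\mu$ and $0$ at $\la$. It equals $(x_1+t)\ga_{\la\la}$ in $A_{\la\la}$, and $2t\ga_{\mu\mu}$ in $A_{\mu\mu}$. Modulo $t$ only the second of these vanishes, and we recover the five-dimensional algebra $K^1_1$.
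\end{Example}

\phantomsubsection{The rigidity theorem}
The following theorem takes the place of a presentation of $K_\Ga$.

\begin{Theorem}\label{rigid}
For $\la,\mu\in\Ga$ let $\al_{\la\mu}:\Ga\to Q$ be a function vanishing outside $O(\la,\mu)$. Assume that, for all $\la,\mu,\ka$,
\begin{itemize}
\item[(i)] $\al_{\la\mu}\al_{\mu\ka}\in Z\al_{\la\ka}$;
\item[(ii)] $\al_{\la\mu}\al_{\mu\la}\in Z^\times\ga_{\la\mu}^2$.
\end{itemize}
Then there is a $Z$-algebra isomorphism $\bigoplus_{\la,\mu}Z\al_{\la\mu}\cong A$ respecting the summands.
\end{Theorem}

\begin{proof}
Let $G(Y)$ be the group of functions $Y\to Q^\times$ modulo $Z(Y)^\times$. This is a coefficient system. By (ii), the function $\al_{\la\mu}/\ga_{\la\mu}$ has no zeros on $O(\la,\mu)$, and its class $r_{\la\mu}$ satisfies $r_{\la\mu}r_{\mu\la}=1$. Also $\al_{\la\la}$ lies in $Z(O(\la))$ by (i) and is a unit there by (ii), so $r_{\la\la}=1$.

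We check \eqref{cocycle}, assuming that $O(\la,\mu,\ka)\neq\varnothing$. As $r_{\mu\la}=r_{\la\mu}^{-1}$, this equation is symmetric in $\la$ and $\mu$. So by Lemma~\ref{merge} we may assume that $O(\la,\mu,\ka)=O(\la,\ka)$ and $\ga_{\la\mu}\ga_{\mu\ka}=\ga_{\la\ka}$. By (i),
\[
\al_{\la\mu}\al_{\mu\ka}=z\al_{\la\ka},\qquad\al_{\ka\mu}\al_{\mu\la}=z'\al_{\ka\la}
\]
for some $z,z'\in Z(O(\la,\ka))$. Multiplying these equations and applying (ii) three times shows that $zz'$ is a unit. Hence $z$ is a unit, which is \eqref{cocycle}.

Proposition~\ref{cob} now gives functions $w_\la:O(\la)\to Q^\times$ such that $w_\la^{-1}\al_{\la\mu}w_\mu\in Z^\times\ga_{\la\mu}$. The isomorphism is $f\mapsto w_\la^{-1}fw_\mu$ on the summand $(\la,\mu)$.
\end{proof}

\section{Deformation of parabolic category $\cO$}\label{sO}

In this section we verify the hypotheses of Theorem~\ref{rigid} on the Lie algebra side. The material before Lemma~\ref{trace} is standard (compare \cite[\S2]{S}), but the proofs are short and we include them.

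\phantomsubsection{The deformed category}
Let $\xi=\eps_1+\dots+\eps_m-\eps_{m+1}-\dots-\eps_N$, a character of $\mathfrak p$. Let $\cO_R$ be the category of finitely generated $U(\g)\otimes R$-modules that are locally $\mathfrak p$-finite over $R$ and are direct sums of weight spaces $M_\la$, where $\la$ is integral and $\mathfrak h$ acts on $M_\la$ by $\la+t\xi$. The objects killed by $t$ form $\cO(m,n)$. Weight spaces and morphism spaces are finite over $R$. As $R$ is complete, the centre $\mathfrak Z$ of $U(\g)\otimes R$ therefore splits each object into summands $M$ with $M/tM$ in a single $\cO_\Ga$. This defines the blocks of $\cO_R$.

Let $\cV_R(\nu)$ be the parabolic Verma module of highest weight $\nu+t\xi$. The coordinates of $\nu+t\xi+\rho$ are the \emph{entries} of $\nu$. A vertex in position $s$ contributes the entry $s+t$ if it is $\down$, the entry $s-t$ if it is $\up$, and both if it is $\times$. By Harish-Chandra's theorem, $\mathfrak Z$ acts on the $\cV_R(\nu)$ by symmetric polynomials in the entries, and all symmetric polynomials occur. We call a module \emph{filtered} if it has a finite filtration with sections of the form $\cV_R(\nu)$. A subscript $Q$ denotes extension of scalars to $Q$.

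\begin{Lemma}\label{basic}
The following hold in the block $\Ga$ of $\cO_R$.
\begin{itemize}
\item[(i)] If $M$ is filtered then $M_Q$ is the direct sum of its sections $\cV_Q(\nu)$. The space $\hom(\cV_Q(\nu),\cV_Q(\mu))$ is $Q$ for $\nu=\mu$ and zero otherwise.
\item[(ii)] If $\la$ is the highest weight in $\Ga$ then $\cV_R(\la)$ is projective.
\item[(iii)] Let $P,P'$ be filtered projectives. Then $P/tP$ is projective in $\cO_\Ga$, and $\hom(P,P')\otimes_R\C=\hom(P/tP,P'/tP')$. If $P$ and $P'$ have the same sections, counted with multiplicity, then $P\cong P'$.
\item[(iv)] For each $z\in Z$, some element of $\mathfrak Z$ acts on $\cV_R(\nu)$ as $z(\nu)$ for all $\nu\in\Ga$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The set of entries determines $\nu$, so the $\cV_Q(\nu)$ have distinct central characters. They have no self-extensions, because a highest weight vector lifts to a highest weight vector.

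(ii) By Nakayama's lemma no module $M$ in the block has a weight above $\la$. So $\hom(\cV_R(\la),M)=M_\la$, which is exact in $M$.

(iii) We have $\hom(P/tP,M)=\hom(P,M)$ for $M\in\cO_\Ga$. This gives the first claim, and the second follows on applying $\hom(P,?)$ to the sequence $0\to P'\stackrel{t}{\to}P'\to P'/tP'\to0$. The projective cover $\cP(\la)$ of $\cL(\la)$ has a parabolic Verma flag in which $\la$ occurs once and all other weights are higher \cite[\S9.8]{H}. So projectives in $\cO_\Ga$ are determined by their multiplicities. An isomorphism $P/tP\cong P'/tP'$ lifts to $R$, and the lift is an isomorphism on each weight space by Nakayama's lemma.

(iv) The image $Z^\circ$ of $\mathfrak Z$ in the functions $\Ga\to R$ is finite over $R$, and its elements are constant modulo $t$. So it is a complete local ring. The monic polynomial whose roots are the entries has coefficients in $Z^\circ$. If the $i$th active vertex is in position $s$, then $s$ is a simple root of its reduction. By Hensel's lemma this lifts to a root in $Z^\circ$, which can only be $s+(-1)^ix_i$.
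\end{proof}

Filtered modules are free over $R$, so a morphism between them is determined by its extension to $Q$. By (iv) these morphisms form $Z$-modules. For each multiplicity-free filtered module, fix a decomposition as in (i). A morphism between two such modules is then a function $\Ga\to Q$ supported on their common sections, and composition is pointwise multiplication. For endomorphisms the function does not depend on the choices.

\phantomsubsection{Translation functors}
Let $V=\C^N$. Suppose that blocks $\Ga'$ and $\Ga$ differ only in two positions $s,s+1$, in one of the following ways:
\begin{equation}\label{types}
\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\\hline
\Ga'&\bullet\ \circ&\times\ \bullet&\times\ \circ&\circ\ \times\\
\Ga&\circ\ \bullet&\bullet\ \times&\bullet\ \bullet&\bullet\ \bullet
\end{array}
\end{equation}
Let $\theta$ be the functor from the block $\Ga'$ to the block $\Ga$ given by tensoring with $V$, or with $V^*$ in type (d), and projecting. Let $\theta^*$ be the functor in the other direction defined by the dual module. These functors are exact and biadjoint, so they preserve projectives. Type (d) is needed only for Theorem~\ref{thm2}.

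In types (a) and (b) put $\Ga_0=\Ga$, and let $\nu\mapsto\nu'$ be the bijection $\Ga_0\to\Ga'$ that keeps the sequence of active labels. In types (c) and (d) let $i,i+1$ be the numbers of the two active vertices displayed. Put $\Ga_0=\{\nu\in\Ga\mid\nu_i\neq\nu_{i+1}\}$, and obtain $\nu'\in\Ga'$ by deleting these two labels from the sequence. The tensor identity shows that $\cV_R(\nu)\otimes V$ has a filtration with one section for each weight $\nu+\eps_k$ that indexes a parabolic Verma module. The same holds for $V^*$ with $\nu-\eps_k$. Therefore:
\begin{itemize}
\item $\theta\cV_R(\ka)$ is filtered, with one section $\cV_R(\nu)$ for each $\nu\in\Ga_0$ such that $\nu'=\ka$;
\item $\theta^*\cV_R(\nu)$ is $\cV_R(\nu')$ for $\nu\in\Ga_0$, and zero for other $\nu\in\Ga$.
\end{itemize}
Let $Z'$ be the algebra of polynomial functions on $\Ga'$. We pull functions back along $\nu\mapsto\nu'$ without comment. Then $\theta$ is $Z'$-linear on morphisms of filtered modules, as one checks over $Q$. In types (a) and (b) we have $Z=Z'$. In types (c) and (d), the function $x_i$ identifies $\Ga_0$ with $\Ga'\times\{\pm t\}$, and $Z(\Ga_0)=Z'[x_i]/(x_i^2-t^2)$.

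\begin{Lemma}\label{shift}
In types {\rm(a)} and {\rm(b)}, $\theta$ and $\theta^*$ are inverse equivalences on filtered modules.
\end{Lemma}

\begin{proof}
For $M=\cV_R(\ka)$, the unit of the adjunction generates the $R$-module $\hom(M,\theta^*\theta M)\cong\End(\theta M)=R$. As $\theta^*\theta M\cong M$, it is an isomorphism. The five lemma extends this to filtered modules. The counit is treated in the same way.
\end{proof}

Now consider type (c). Given $h:\theta M\to\theta M'$, extend it by zero to a map $M\otimes V\to M'\otimes V$, and let $\tau(h):M\to M'$ be its partial trace over $V$. This operation is natural in $M$ and $M'$, and commutes with extension of scalars. If $f:\theta M\to P$ and $g:P\to\theta M$ correspond under the two standard adjunctions to $f^\flat:M\to\theta^*P$ and $g^\flat:\theta^*P\to M$, then
\begin{equation}\label{adj}
g^\flat\circ f^\flat=\tau(g\circ f).
\end{equation}
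Indeed, each side is $(g\circ f)\otimes1_{V^*}$ preceded by coevaluation and followed by evaluation. The next lemma is the only calculation that we make with $\g$-modules.

\begin{Lemma}\label{trace}
In type {\rm(c)} there is a unit $u\in Z(\Ga_0)$ such that, for every multiplicity-free filtered module $M$ in the block $\Ga'$ and every $h\in\End(\theta M_Q)$,
\[
\tau(h)(\ka)=\sum_{\nu\in\Ga_0,\ \nu'=\ka}\frac{u(\nu)}{x_i(\nu)}\,h(\nu).
\]
\end{Lemma}

\begin{proof}
By naturality we may take $M=\cV_R(\ka)$, and $h$ the projection onto one summand $\cV_Q(\nu)$, where $\nu=\ka+\eps_k$. Let $a_1,\dots,a_N$ be the entries of $\ka$, and put $\Omega=\sum_{j,l}e_{jl}\otimes e_{lj}$. By the formula for the Casimir element, $\Omega$ acts as $a_j$ on the summand $\cV_Q(\ka+\eps_j)$ of $M_Q\otimes V$. The partial trace of $\Omega^e$ comes from a central element of $U(\g)$, which acts on $M$ as
\[
\sum_ja_j^e\beta_j,\qquad\text{where }\beta_j=\prod_{l\neq j}\frac{a_j-a_l+1}{a_j-a_l}.
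\]
This is the Perelomov--Popov formula \cite{PP}. To prove it, it suffices by Zariski density to replace $M$ by a finite dimensional irreducible module of regular highest weight. Then one takes the trace of $\Omega^e$ on $M\otimes V$, and notes that by Weyl's formula $\beta_j$ is the dimension of the $j$th summand divided by $\dim M$.

The $a_j$ are distinct, so $h$ is given by a polynomial in $\Omega$ taking the value $1$ at $a_k$ and $0$ at the other $a_j$. Hence $\tau(h)=\beta_k$. Regard this as a function of $\nu\in\Ga_0$. We have $a_k=s+\eta$, where $\eta=(-1)^{i+1}x_i$. The other entry in position $s$ is $s-\eta$, and it contributes the factor $(1+2\eta)/2\eta$. The remaining entries have the form $s'\pm t$ or $s'\pm x_j$ with $s'\neq s,s+1$, and their factors are units of $Z(\Ga_0)$.
\end{proof}

\phantomsubsection{Morphisms between projectives}
We can now prove the two facts announced in the introduction.

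\begin{Theorem}\label{homs}
Let $\la,\mu$ be weights in a block $\Ga$.
\begin{itemize}
\item[(i)] There is a filtered projective $P(\la)$ in $\cO_R$ with sections $\cV_R(\nu)$ for $\nu\in O(\la)$, each occurring once.
\item[(ii)] The $Z$-modules $\hom(P(\la),P(\mu))$ and $\hom(P(\mu),P(\la))$ are cyclic, with generators $f$ and $g$ satisfying $gf\in Z^\times\ga_{\la\mu}^2$.
\end{itemize}
\end{Theorem}

By Lemma~\ref{basic}(iii), $P(\la)$ is unique up to isomorphism. As $Z$ is local, the choice of generators in (ii) is immaterial.

\begin{proof}
We use induction on the number of active vertices. If $\underline\la$ has no active cup, then $\la$ is the highest weight in $\Ga$ and we take $P(\la)=\cV_R(\la)$. Otherwise $\underline\la$ has an active cup $(i,i+1)$. By Lemma~\ref{shift}, the assertions are unaffected by moving active vertices past $\circ$'s and $\times$'s. So we may assume that the ends of this cup are in neighbouring positions, and we have a pair $\Ga',\Ga$ of type (c). The diagram $\underline{\la'}$ is $\underline\la$ with this cup removed, and $O(\la)$ is the preimage of $O(\la')$ in $\Ga_0$. Thus $P(\la)=\theta P(\la')$ satisfies (i).

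Part (ii) is trivial if $O(\la,\mu)=\varnothing$. It is also trivial if neither weight has an active cup, for then $\la=\mu$ and $P(\la)=\cV_R(\la)$. By symmetry we may therefore keep the situation of the previous paragraph, and assume that $O(\la,\mu)\neq\varnothing$.

\vspace{1mm}
\noindent{\em Case one: $(i,i+1)$ is not a cup of $\underline\mu$.}
Delete the vertices $i,i+1$ from $\underline\mu$ and join their two partners by a cup. The map $\nu\mapsto\nu'$ is a bijection from $O(\mu)\cap\Ga_0$ to the orientations of the resulting diagram. This set is non-empty, so the diagram is $\underline\ka$ for some $\ka\in\Ga'$, and $\theta^*P(\mu)\cong P(\ka)$ by Lemma~\ref{basic}(iii). The adjunctions give $Z'$-linear isomorphisms
\begin{align*}
\hom(P(\la),P(\mu))&\cong\hom(P(\la'),P(\ka)),\\
\hom(P(\mu),P(\la))&\cong\hom(P(\ka),P(\la')).
\end{align*}
By induction these modules have generators $f,g$ with $g^\flat f^\flat\in(Z')^\times\ga_{\la'\ka}^2$. Now $O(\la,\mu)$ maps bijectively to $O(\la',\ka)$. So \eqref{adj} and Lemma~\ref{trace} give $gf=u^{-1}x_i\,g^\flat f^\flat$ on $O(\la,\mu)$. The diagram $\underline{\la'}\overline\ka$ has the same circles as $\underline\la\overline\mu$, except that the one through $i$ has lost a cup. Hence $\ga_{\la\mu}^2=2x_i\ga_{\la'\ka}^2$ on $O(\la,\mu)$, as required.

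\vspace{1mm}
\noindent{\em Case two: $(i,i+1)$ is a cup of $\underline\mu$.}
Here $P(\mu)\cong\theta P(\mu')$. Let $f',g'$ be generators for the pair $\la',\mu'$, and put $f=\theta f'$ and $g=\theta g'$. The diagram $\underline\la\overline\mu$ is $\underline{\la'}\overline{\mu'}$ with one more circle, which has a single cup. So $\ga_{\la\mu}$ is the pullback of $\ga_{\la'\mu'}$, and $gf\in Z^\times\ga_{\la\mu}^2$.

In particular $f$ has no zeros on $O(\la,\mu)$. Any $h:P(\la)\to P(\mu)$ therefore equals $\phi f$ for some function $\phi:O(\la,\mu)\to Q$. Let $\phi_\pm$ be the two functions on $O(\la',\mu')$ obtained by restricting $\phi$ to $x_i=\pm t$. By Lemma~\ref{trace} and naturality,
\[
\tau(u^{-1}x_ih)=(\phi_++\phi_-)f',\qquad\tau(u^{-1}h)=\frac{\phi_+-\phi_-}{t}\,f'.
\]
Both morphisms are defined over $R$, so they lie in $Z'f'$. Consequently
\[
\phi=\frac{\phi_++\phi_-}{2}+\frac{\phi_+-\phi_-}{2t}\,x_i
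\]
lies in $Z(O(\la,\mu))$. Thus $f$ is a generator, and so is $g$ by symmetry.
\end{proof}

\section{Equivalence of categories}\label{sE}

We combine the last two sections to prove Theorem~\ref{thm1}, and then apply Proposition~\ref{cob} a second time to identify the projective functors.

\phantomsubsection{Proof of Theorem~\ref{thm1}}
Fix a block $\Ga$ and put $P=\bigoplus_{\la\in\Ga}P(\la)$. Let $\al_{\la\mu}$ be a generator of $\hom(P(\la),P(\mu))$, viewed as a function on $\Ga$. By Theorem~\ref{homs}, these functions satisfy the hypotheses of Theorem~\ref{rigid}. So
\begin{equation}\label{iso}
\End(P)^{\mathrm{op}}\cong A,\qquad\text{with }\hom(P(\la),P(\mu))\cong A_{\la\mu}.
\end{equation}
Reducing modulo $t$ and using Lemma~\ref{basic}(iii) and Proposition~\ref{special}, we get
\[
\End_\g(P/tP)^{\mathrm{op}}\cong K_\Ga,
\]
with the projection onto $P(\la)/tP(\la)$ corresponding to $e_\la$.

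The ring $A_{\la\la}=Z(O(\la))$ is local, so the projective module $P(\la)/tP(\la)$ is indecomposable. The lowest weight in its Verma flag is $\la$, so it is $\cP(\la)$. Hence $P/tP$ is a projective generator of $\cO_\Ga$, and $\hom_\g(P/tP,?)$ is an equivalence $\cO_\Ga\to\rep(K_\Ga)$. It sends $\cL(\la)$ to a one-dimensional module on which $e_\la$ acts as $1$, that is, to $L(\la)$. Take $\E$ to be the sum of these equivalences over all blocks.\qed

\phantomsubsection{Diagram bimodules}
A \emph{$\De\Ga$-matching} $T$ joins in pairs, without crossings, the active vertices of $\De$ on a lower line and those of $\Ga$ on an upper line. It consists of caps on the lower line, cups on the upper line, and strands between the two. It is \emph{proper} if some pair $(\delta,\nu)\in\De\times\Ga$ orients it, meaning that the ends of cups and caps have different labels and the ends of strands have equal labels. The $(K_\De,K_\Ga)$-bimodule $K^T=K^T_{\De\Ga}$ has a basis of diagrams $(\underline\la\,\delta\,T\,\nu\,\overline\mu)$, where $(\delta,\nu)\in O(\la)\times O(\mu)$ orients $T$, and both algebras act by surgery \cite[\S3]{BS2}. We need the following facts.
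\begin{itemize}
\item[(B1)] The tensor product of the bimodules of a stack of matchings is zero if the stack has no orientation. Otherwise it is a sum of $2^c$ copies of $K^T$, where $c$ is the number of closed circles in the stack and $T$ is the composite matching with these circles removed \cite[Theorems 3.5 and 3.6]{BS2}.
\item[(B2)] Tensoring with $K^T$ and tensoring with the bimodule of the mirror image of $T$ are biadjoint functors \cite[Corollary 4.9]{BS2}.
\item[(B3)] If $T$ is proper then $K^T$ is indecomposable \cite[Theorem 4.14]{BS2}.
\end{itemize}

\phantomsubsection{Identification of translation functors}
For a pair $\Ga',\Ga$ as in \eqref{types}, let $T$ be the $\Ga\Ga'$-matching that has only strands in types (a) and (b), and has in addition the cap $(i,i+1)$ in types (c) and (d). We call these matchings and their mirror images \emph{elementary}.

\begin{Proposition}\label{functors}
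Under $\E$, the functor $\theta$ corresponds to tensoring with $K^T$, and $\theta^*$ to tensoring with the bimodule of the mirror image of $T$.
\end{Proposition}

\begin{proof}
By (B2) it suffices to treat $\theta$. For $\la\in\Ga'$ let $\hat\la\in\Ga_0$ be its preimage; in types (c) and (d) we take the one with $\down\up$ at $i,i+1$. Choose isomorphisms $\theta P(\la)\cong P(\hat\la)$, which exist by Lemma~\ref{basic}(iii). Identify morphisms in both blocks with functions by means of \eqref{iso}. Then
\[
\theta(\ga_{\la\mu})=r_{\la\mu}\ga_{\hat\la\hat\mu}\qquad\text{for some }r_{\la\mu}\in Z(O(\hat\la,\hat\mu)).
\]
The function $\ga_{\hat\la\hat\mu}$ is the pullback of $\ga_{\la\mu}$, and $\theta$ is a $Z'$-linear functor. So $r_{\la\la}=1$, and $r_{\la\mu}r_{\mu\ka}=r_{\la\ka}$ on $O(\hat\la,\hat\mu,\hat\ka)$ for all triples. Taking $\ka=\la$ shows that the $r_{\la\mu}$ are units.

For $Y\subseteq\Ga'$ let $\hat Y$ be its preimage in $\Ga_0$. As $Z(\hat Y)$ is $Z'(Y)$ or $Z'(Y)[x_i]/(x_i^2-t^2)$, the groups $Z(\hat Y)^\times$ form a coefficient system on $\Ga'$. Proposition~\ref{cob} gives $r_{\la\mu}=w_\la w_\mu^{-1}$, where $w_\la\in Z(O(\hat\la))^\times$ is an automorphism of $P(\hat\la)$. Modifying the chosen isomorphisms by these automorphisms, we may assume that all $r_{\la\mu}$ equal $1$.

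By Proposition~\ref{special}, the homomorphism $\iota:K_{\Ga'}\to K_\Ga$ induced by $\theta$ is now the following. In types (a) and (b) it leaves diagrams unchanged, and in types (c) and (d) it inserts a small anti-clockwise circle at $i,i+1$. Being exact, $\theta$ corresponds to tensoring with the bimodule $K_\Ga\iota(1)$, on which $K_{\Ga'}$ acts through $\iota$. Straightening $T\overline\mu$ to $\overline{\hat\mu}$ identifies the basis of $K^T$ with that of $K_\Ga\iota(1)$, and the left actions agree. The right actions involve the same surgeries, apart from a possible merge with the small anti-clockwise circle, which is the identity.
\end{proof}

\phantomsubsection{Proof of Theorem~\ref{thm2}}
On each block, $?\otimes V$ and $?\otimes V^*$ are finite sums of functors $\theta$ and $\theta^*$. Every irreducible rational $\g$-module is a summand of a tensor product of copies of $V$ and $V^*$. So the indecomposable projective functors are the indecomposable summands of composites of functors $\theta$ and $\theta^*$. Exact functors between blocks are given by finite dimensional bimodules, for which the Krull--Schmidt theorem holds. By Proposition~\ref{functors}, (B1) and (B3), the indecomposable projective functors therefore correspond to the $K^T$ for those $T$ that are composites of orientable stacks of elementary matchings.

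Every proper $T$ arises in this way. The ends of an innermost cup or cap can be made neighbours using types (a) and (b), and then removed using type (c). So we may assume that $T$ has only strands. Its two blocks then have the same number of $\bullet$'s, hence also of $\times$'s, and they differ by a sequence of interchanges of distinct neighbouring symbols. The interchanges involving $\bullet$ are of type (a) or (b). One passes between $\times\,\circ$ and $\circ\,\times$ through $\bullet\,\bullet$, at the cost of a closed circle. Any orientation of $T$ extends to the stack so obtained.

Finally, $K^T_{\De\Ga}$ determines $T$. The dimension of $e_\la K^Te_\mu$ is the number of pairs in $O(\la)\times O(\mu)$ that orient $T$. As the relation $\nu\in O(\la)$ is unitriangular, these dimensions determine the set of all pairs orienting $T$. Fix one such pair $(\delta,\nu)$. Two vertices of the lower line form a cap exactly when their labels in $\delta$ differ and interchanging them gives another orientation. The cups are found likewise, and they and the caps determine the strands.\qed

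\begin{thebibliography}{BLPPW}

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, {\em Compositio Math.} {\bf 41} (1980), 245--285.

\bibitem[BDHS]{BDHS} C.~Bowman, M.~De Visscher, A.~Hazi and C.~Stroppel, Quiver presentations and isomorphisms of Hecke categories and Khovanov arc algebras, arXiv:2309.13695.

\bibitem[Br]{Br} T.~Braden, Perverse sheaves on Grassmannians, {\em Canad. J. Math.} {\bf 54} (2002), 493--532.

\bibitem[BLPPW]{BLPPW} T.~Braden, A.~Licata, C.~Phan, N.~Proudfoot and B.~Webster, Localization algebras and deformations of Koszul algebras, arXiv:0905.1335.

\bibitem[B]{B} J.~Brundan, An orthogonal form for level two Hecke algebras with applications, arXiv:1104.0448.

\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, Schur--Weyl duality for higher levels, {\em Selecta Math.} {\bf 14} (2008), 1--57.

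\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, {\em Invent. Math.} {\bf 178} (2009), 451--484.

\bibitem[BS1]{BS1} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra I: cellularity, {\em Mosc. Math. J.} {\bf 11} (2011), 685--722.

\bibitem[BS2]{BS2} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra II: Koszulity, {\em Transform. Groups} {\bf 15} (2010), 1--45.

\bibitem[BS3]{BS3} J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra III: category $\cO$, {\em Represent. Theory} {\bf 15} (2011), 170--243.

\bibitem[CK]{CK} Y.~Chen and M.~Khovanov, An invariant of tangle cobordisms via subquotients of arc rings, {\em Fund. Math.} {\bf 225} (2014), 23--44.

\bibitem[EST]{EST} M.~Ehrig, C.~Stroppel and D.~Tubbenhauer, Generic $\mathfrak{gl}_2$-foams, web and arc algebras, arXiv:1601.08010.

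\bibitem[ES]{ES} T.~Enright and B.~Shelton, Categories of highest weight modules: applications to classical Hermitian symmetric pairs, {\em Mem. Amer. Math. Soc.} {\bf 67} (1987), no.~367.

\bibitem[H]{H} J.~Humphreys, {\em Representations of Semisimple Lie Algebras in the BGG Category $\cO$}, Amer. Math. Soc., 2008.

\bibitem[K1]{K1} M.~Khovanov, A functor-valued invariant of tangles, {\em Algebr. Geom. Topol.} {\bf 2} (2002), 665--741.

\bibitem[K2]{K2} M.~Khovanov, Link homology and Frobenius extensions, {\em Fund. Math.} {\bf 190} (2006), 179--190.

\bibitem[L]{L} E.~S.~Lee, An endomorphism of the Khovanov invariant, {\em Adv. Math.} {\bf 197} (2005), 554--586.

\bibitem[LW]{LW} I.~Losev and B.~Webster, On uniqueness of tensor products of irreducible categorifications, {\em Selecta Math.} {\bf 21} (2015), 345--377.

\bibitem[NV]{NV} G.~Naisse and P.~Vaz, Odd Khovanov's arc algebra, arXiv:1604.05246.

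\bibitem[PP]{PP} A.~M.~Perelomov and V.~S.~Popov, Casimir operators for semisimple Lie groups, {\em Math. USSR-Izv.} {\bf 2} (1968), 1313--1335.

\bibitem[So]{So} W.~Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, {\em J. Amer. Math. Soc.} {\bf 3} (1990), 421--445.

\bibitem[S]{S} C.~Stroppel, Parabolic category $\cO$, perverse sheaves on Grassmannians, Springer fibres and Khovanov homology, {\em Compositio Math.} {\bf 145} (2009), 954--992.

\bibitem[SW]{SW} C.~Stroppel and B.~Webster, 2-block Springer fibers: convolution algebras and coherent sheaves, {\em Comment. Math. Helv.} {\bf 87} (2012), 477--520.

\end{thebibliography}

\end{document}
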